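\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal H}
\renewcommand{\rho}{\varrho}

\title{A short proof of the convergence of the Neumann eigenvalues of the biharmonic operator on a thin set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract:}
Ferraresso and Provenzano proved that the Neumann eigenvalues of $\Delta^2$ on the inner $h$-neighbourhood of the boundary of a smooth planar domain tend, as $h\to0^+$, to the eigenvalues of a periodic system of two ordinary differential equations. We give a short proof based on the min-max principle. It also shows that the error is of order $h$.

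\section{Introduction and statement of the main result}

Throughout, $\Omega\subset\R^2$ is a bounded domain whose boundary is a smooth closed curve, and
\[
\omega_h:=\{x\in\Omega:{\rm dist}(x,\partial\Omega)<h\}.
\]
For small $h>0$, the vibrations of a free plate of shape $\omega_h$ are governed by the problem
\begin{equation}\label{plate}
\begin{cases}
\Delta^2f=\mu f & \text{in }\omega_h,\\
\partial^2_{\nu\nu}f=0 & \text{on }\partial\omega_h,\\
{\rm div}_{\partial\omega_h}(D^2f\cdot\nu)_{\partial\omega_h}+\partial_\nu\Delta f=0 & \text{on }\partial\omega_h,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal. As usual, \eqref{plate} means that $f\in H^2(\omega_h)$ and
\[
\int_{\omega_h}D^2f:D^2\varphi\,dx=\mu\int_{\omega_h}f\varphi\,dx\qquad\text{for all }\varphi\in H^2(\omega_h).
\]
We list its eigenvalues, with multiplicity, as $0\le\mu_1(h)\le\mu_2(h)\le\cdots$.

For the Neumann Laplacian on $\omega_h$, the eigenvalues tend to those of the Laplacian of $\partial\Omega$, see Schatzman \cite{Sch}. For the free plate on a thin rectangle, Arrieta, Ferraresso and Lamberti \cite{AFL} obtained a beam equation in the limit. Ferraresso and Provenzano \cite{FP} discovered that the limit of \eqref{plate} is instead a system, namely
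\begin{equation}\label{system}
\begin{cases}
u''''-2(\kappa^2u')'-(\kappa w)''-2(\kappa w')'=\eta u & \text{in }(0,|\partial\Omega|),\\
-2w''+\kappa^2w-\kappa u''-2(\kappa u')'=0 & \text{in }(0,|\partial\Omega|),\\
u^{(k)}(0)=u^{(k)}(|\partial\Omega|), & k=0,1,2,3,\\
w^{(k)}(0)=w^{(k)}(|\partial\Omega|), & k=0,1.
\end{cases}
\end{equation}
Here $\kappa$ is the curvature of $\partial\Omega$, positive on a disk, and primes are derivatives with respect to arc length. We shall check that the eigenvalues of \eqref{system}, repeated according to multiplicity, form a sequence $0\le\eta_1\le\eta_2\le\cdots\to+\infty$. The main theorem of \cite{FP} says that $\mu_j(h)\to\eta_j$ for every $j$. We prove it in the following quantitative form.

\begin{theorem}\label{main}
There are $h_0,C>0$, depending only on $\Omega$, such that
\[
\left|\frac1{\sqrt{1+\mu_j(h)}}-\frac1{\sqrt{1+\eta_j}}\right|\le Ch\qquad\text{for all }j\ge1\text{ and }0<h<h_0.
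\]
In particular, $\lim_{h\to0^+}\mu_j(h)=\eta_j$ for every $j\geq 1$.
\end{theorem}

\begin{remark}
The formulation \eqref{system} presupposes that $\partial\Omega$ is connected. If it is not, then for small $h$ the set $\omega_h$ is a disjoint union of strips, one for each boundary curve, and the proof below applies to each of them.
\end{remark}

The only earlier proof known to us is that of \cite{FP}; Derbissaly and Kakharman \cite{DK} recently followed the same scheme for a Steklov problem. That proof expands $|D^2f|^2$ in curvilinear coordinates and estimates the mixed terms one at a time, adding a large shift to the operator. It then identifies weak limits by means of three families of test functions, and concludes by the Stummel--Vainikko theory of compact convergence. The spectrum of \eqref{system} is treated separately, by perturbation theory for a nonlocal operator.

These steps can be avoided by keeping the squares unexpanded. The energy of \eqref{system} is
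\[
\int_0^{|\partial\Omega|}(u''-\kappa w)^2+2(w'+\kappa u')^2\,ds.
\]
If $u$ and $w$ are the values of $f$ and of its inner normal derivative on $\partial\Omega$, the two brackets are two entries of the Hessian of $f$. One inequality on the curve (Lemma \ref{coercive}) makes \eqref{system} a standard eigenvalue problem and also controls every error term in the strip. The theorem then follows by extending a pair $(u,w)$ affinely across the strip and, in the other direction, by averaging $f$ and its normal derivative.

Several ingredients are borrowed. Combining the min-max principle with extension and transversal averaging is a well-known method for the Neumann Laplacian on thin sets, see \cite{RS,KZ} and \cite[Lemma 2.1]{EP}. Its abstract version is developed in \cite{Post}, and \cite{FP} suggests trying that framework on the present problem. The affine profile is implicit in the test functions of \cite{FP}, where the total curvature is also used to control the normal derivative. The two squares above are the classical bending and twisting energies of a plane rod displaced out of its plane \cite[Ch.~XXI]{Love}. No result of these works is used in the proof.

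Section \ref{prel} sets up the coordinates and the two eigenvalue problems, and Section \ref{proof} proves Theorem \ref{main}. Section \ref{final}, which is not needed for the theorem, applies the same estimates to the resolvents and to a nonzero Poisson ratio.

\section{Preliminaries and notation}\label{prel}

\subsection{Function spaces}

All functions are real. Let $\Gamma:=\R/|\partial\Omega|\mathbb Z$, so that functions on $\Gamma$ are periodic functions of the arc length $s$, and let $\|\cdot\|$ be the norm of $L^2(\Gamma)$. On the cylinder $\Sigma_h:=\Gamma\times(0,h)$, with variables $(s,r)$, we use the norm
\[
\|U\|_h^2:=\frac1h\int_0^h\|U(\cdot,r)\|^2\,dr.
\]
A function $u$ on $\Gamma$ is also regarded as a function on $\Sigma_h$, and then $\|u\|_h=\|u\|$. We always assume $0<h<h_0$, with $h_0$ small in terms of $\Omega$. The letter $C$ denotes constants depending only on $\Omega$, and $O(h)$ denotes a quantity bounded in absolute value by $Ch$.

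\subsection{Coordinates in the strip}

Let $\gamma:\Gamma\to\partial\Omega$ be an arc-length parametrization, $\tau=\gamma'$ the unit tangent and $n$ the inner unit normal. Then $\tau'=\kappa n$ and $n'=-\kappa\tau$, and $|\int_\Gamma\kappa\,ds|=2\pi$ by the theorem of turning tangents. By the tubular neighbourhood theorem,
\[
\Phi(s,r):=\gamma(s)+r\,n(s)
\]
is a smooth diffeomorphism of $\overline{\Sigma_h}$ onto $\overline{\omega_h}$. Hence $f\mapsto U:=f\circ\Phi$ is an isomorphism of $H^2(\omega_h)$ onto $H^2(\Sigma_h)$. With $\rho:=1-r\kappa=1+O(h)$ we have $dx=\rho\,ds\,dr$ and
\[
\Phi_s=\rho\tau,\qquad\Phi_r=n,\qquad\Phi_{ss}=\rho\kappa n-r\kappa'\tau,\qquad\Phi_{sr}=-\kappa\tau,\qquad\Phi_{rr}=0.
\]
Let $f_{\tau\tau},f_{\tau n},f_{nn}$ be the entries of $D^2f$ in the orthonormal frame $(\tau,n)$, so that $|D^2f|^2=f_{\tau\tau}^2+2f_{\tau n}^2+f_{nn}^2$. For $i,k\in\{s,r\}$, the chain rule gives $U_i=\nabla f\cdot\Phi_i$ and $U_{ik}=D^2f(\Phi_i,\Phi_k)+\nabla f\cdot\Phi_{ik}$ almost everywhere. Therefore
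\begin{equation}\label{hessian}
f_{\tau\tau}=\frac{U_{ss}}{\rho^2}-\frac{\kappa U_r}{\rho}+\frac{r\kappa'U_s}{\rho^3},\qquad
f_{\tau n}=\frac{U_{sr}}{\rho}+\frac{\kappa U_s}{\rho^2},\qquad
f_{nn}=U_{rr}.
\end{equation}

\subsection{The two eigenvalue problems}\label{eig}

{\bf The plate.} Put $\lambda_j(h):=(1+\mu_j(h))^{-1/2}$. The min-max principle for \eqref{plate} reads
\begin{equation}\label{minmax}
\lambda_j(h)^2=\max_{\substack{V\subset H^2(\omega_h)\\ \dim V=j}}\ \min_{0\ne f\in V}\ \frac{\int_{\omega_h}f^2\,dx}{\int_{\omega_h}|D^2f|^2+f^2\,dx}.
\end{equation}

\medskip\noindent
{\bf The system.} For $z=(u,w)$ in $X:=H^2(\Gamma)\times H^1(\Gamma)$, set
\[
a:=u''-\kappa w,\qquad b:=w'+\kappa u',\qquad \|z\|_X^2:=\|a\|^2+2\|b\|^2+\|u\|^2.
\]

\begin{lemma}\label{coercive}
For all $z=(u,w)\in X$,
\[
C^{-1}\|z\|_X\le\|u\|_{H^2(\Gamma)}+\|w\|_{H^1(\Gamma)}\le C\|z\|_X.
\]
\end{lemma}

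\begin{proof}
The first inequality is clear. Let $m$ be the mean value of $w$. Since $\int_\Gamma u''\,ds=0$,
\[
m\int_\Gamma\kappa\,ds=-\int_\Gamma a\,ds-\int_\Gamma\kappa(w-m)\,ds.
\]
As $\int_\Gamma\kappa\,ds\neq0$, the Poincar\'e inequality $\|w-m\|\le C\|w'\|$ gives $\|w\|\le C(\|a\|+\|w'\|)$. Using $w'=b-\kappa u'$ and then $u''=a+\kappa w$, we get
\[
\|w\|_{H^1(\Gamma)}+\|u''\|\le C(\|a\|+\|b\|+\|u'\|).
\]
Finally $\|u'\|^2\le\|u\|\,\|u''\|$, so $\|u'\|\le\varepsilon\|u''\|+\varepsilon^{-1}\|u\|$. For small $\varepsilon$ the term $\varepsilon\|u''\|$ is absorbed on the left.
\end{proof}

Thus $(X,\|\cdot\|_X)$ is a Hilbert space. In terms of $a$ and $b$, the two equations in \eqref{system} are
\begin{equation}\label{ab}
a''-2(\kappa b)'=\eta u,\qquad 2b'+\kappa a=0.
\end{equation}
A pair $z\in X$ satisfies them in the sense of distributions on $\Gamma$ if and only if
\begin{equation}\label{weak}
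\langle z,\zeta\rangle_X=(1+\eta)\int_\Gamma u\phi\,ds\qquad\text{for all }\zeta=(\phi,\psi)\in X.
\end{equation}
Such a pair is smooth. Indeed, if $z\in H^{k+2}\times H^{k+1}$, then \eqref{ab} gives first $b\in H^{k+1}$ and then $a\in H^{k+2}$, whence $z\in H^{k+3}\times H^{k+2}$. So \eqref{system} and \eqref{weak} have the same solutions.

Define $K:X\to X$ by $\langle Kz,\zeta\rangle_X=\int_\Gamma u\phi\,ds$. This operator is self-adjoint, has infinite rank and satisfies $0\le K\le1$. It is compact because $H^2(\Gamma)$ embeds compactly in $L^2(\Gamma)$. Since \eqref{weak} says that $z=(1+\eta)Kz$, the spectral theorem shows that the eigenvalues of \eqref{system} form a sequence $0\le\eta_1\le\eta_2\le\cdots\to+\infty$, and that the nonzero eigenvalues of $K$ are the squares of
\[
\lambda_j:=(1+\eta_j)^{-1/2}.
\]
Let $z_1,z_2,\dots$ be corresponding eigenvectors, orthonormal in $X$. Because $\langle Kz,z\rangle_X=\|u\|^2$, we have
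\begin{align}
\|u\|&\ge\lambda_j\|z\|_X\qquad\text{if }z\in{\rm span}\{z_1,\dots,z_j\},\label{span}\\
\|u\|&\le\lambda_j\|z\|_X\qquad\text{if }z\perp z_1,\dots,z_{j-1}\text{ in }X.\label{perp}
\end{align}

\section{Proof of the main result}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $|\lambda_j(h)-\lambda_j|\le Ch$. A function $U\in H^2(\Sigma_h)$ defines an element $z_U$ of $L^2((0,h);X)$ by $z_U(r):=(U(\cdot,r),U_r(\cdot,r))$. We set
\begin{align*}
N_h(U)^2&:=\frac1h\int_0^h\|z_U(r)\|_X^2\,dr+\|U_{rr}\|_h^2\\
&\phantom{:}=\|U_{ss}-\kappa U_r\|_h^2+2\|U_{sr}+\kappa U_s\|_h^2+\|U\|_h^2+\|U_{rr}\|_h^2.
\end{align*}

\medskip\noindent
{\bf Step 1 (comparison of the energies).} Let $U=f\circ\Phi$, and let $G$ be the Euclidean length of $(U,U_s,U_r,U_{ss},U_{sr},U_{rr})$. Lemma \ref{coercive}, applied to $z_U(r)$ for almost every $r$, gives
\begin{equation}\label{G}
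\|G\|_h\le CN_h(U).
\end{equation}
By \eqref{hessian}, the entries $f_{\tau\tau}$ and $f_{\tau n}$ differ from $U_{ss}-\kappa U_r$ and $U_{sr}+\kappa U_s$ by at most $ChG$. Hence $\rho\,(|D^2f|^2+f^2)$ differs from the integrand of $N_h(U)^2$ by at most $ChG^2$. Integrating and using \eqref{G}, we find
\begin{equation}\label{compare}
\frac1h\int_{\omega_h}|D^2f|^2+f^2\,dx=(1+O(h))\,N_h(U)^2.
\end{equation}
Also $\frac1h\int_{\omega_h}f^2\,dx=(1+O(h))\|U\|_h^2$. So \eqref{minmax} yields $\lambda_j(h)=(1+O(h))\Lambda_j$, where
\[
\Lambda_j:=\sup_{\substack{V\subset H^2(\Sigma_h)\\ \dim V=j}}\ \min_{0\ne U\in V}\ \frac{\|U\|_h}{N_h(U)}\le1.
\]
It remains to prove that $|\Lambda_j-\lambda_j|\le Ch$.

\medskip\noindent
{\bf Step 2 (extension).} Suppose that $z=(u,w)\in X$ satisfies the second equation in \eqref{ab}. Then $w''=-\frac12\kappa a-(\kappa u')'$, so $\|w\|_{H^2(\Gamma)}\le C\|z\|_X$ by Lemma \ref{coercive}. The function $U:=u+rw$ therefore lies in $H^2(\Sigma_h)$. Since $U_{rr}=0$ and $z_U(r)=z+r(w,0)$, we have
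\begin{equation}\label{extension}
N_h(U)\le(1+Ch)\|z\|_X,\qquad\|U-u\|_h\le Ch\|z\|_X.
\end{equation}
This applies to every $z\in{\rm span}\{z_1,\dots,z_j\}$, and the corresponding functions $U$ form a space of dimension $j$. For such $z\ne0$, \eqref{span} and \eqref{extension} give
\[
\lambda_j\le\frac{\|u\|}{\|z\|_X}\le\frac{\|U\|_h}{\|z\|_X}+Ch\le(1+Ch)\frac{\|U\|_h}{N_h(U)}+Ch.
\]
As $\Lambda_j\le1$, it follows that $\lambda_j\le\Lambda_j+Ch$.

\medskip\noindent
{\bf Step 3 (averaging).} For $U\in H^2(\Sigma_h)$, let $\bar z=(\bar u,\bar w):=\frac1h\int_0^hz_U(r)\,dr\in X$. Jensen's inequality, the Poincar\'e inequality on $(0,h)$ and \eqref{G} give
\begin{equation}\label{average}
\|\bar z\|_X\le N_h(U),\qquad\|U-\bar u\|_h\le h\|U_r\|_h\le ChN_h(U).
\end{equation}
The requirement $\bar z\perp z_1,\dots,z_{j-1}$ consists of $j-1$ linear conditions on $U$, so every subspace of dimension $j$ contains some $U\neq0$ that fulfils it. For this $U$, \eqref{perp} and \eqref{average} give
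\[
\|U\|_h\le\|\bar u\|+ChN_h(U)\le(\lambda_j+Ch)N_h(U).
\]
Thus $\Lambda_j\le\lambda_j+Ch$, and the theorem is proved.
\end{proof}

\section{Final remarks}\label{final}

\subsection{Convergence of the resolvents}

The argument in \cite{FP} also gives convergence of the resolvents. We recover this, in operator norm, from the estimates above.

Let $\cH_h:=L^2(\omega_h;h^{-1}dx)$, and let $B_h$ be the inverse in $\cH_h$ of $\Delta^2+1$ with the boundary conditions of \eqref{plate}. For $g\in L^2(\Gamma)$, let $B_0g$ be the first component of the element of $X$ that represents the functional $(\phi,\psi)\mapsto\int_\Gamma g\phi\,ds$. Define an isometry $I_h:L^2(\Gamma)\to\cH_h$ by $(I_hu)\circ\Phi=\rho^{-1/2}u$. It differs by $O(h)$ in norm from the extension that is constant along the normals.

\begin{proposition}
We have $\|B_h-I_hB_0I_h^*\|_{\mathcal L(\cH_h)}\le Ch$.
\end{proposition}

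\begin{proof}
Fix a unit vector $g\in\cH_h$, and write $\langle\cdot,\cdot\rangle$ for the scalar product of $\cH_h$. Give $H^2(\omega_h)$ the norm whose square is the left-hand side of \eqref{compare}. Let $\alpha$ be the norm of the functional $f\mapsto\langle g,f\rangle$ on this space, and let $\beta$ be the norm of $z\mapsto\langle g,I_hu\rangle$ on $X$. Then $\alpha,\beta\le1$, and
\[
\alpha^2=\langle B_hg,g\rangle,\qquad\beta^2=\langle I_hB_0I_h^*g,g\rangle.
\]
For any $f$ and $U=f\circ\Phi$, \eqref{average} gives
\[
\langle g,f\rangle\le\langle g,I_h\bar u\rangle+ChN_h(U)\le(\beta+Ch)N_h(U),
\]
so $\alpha\le\beta+Ch$ by \eqref{compare}. Conversely, let $z$ represent the second functional, so that $\|z\|_X=\beta$. Testing with $(0,\psi)$ shows that $z$ satisfies the second equation in \eqref{ab}. If $f\circ\Phi=u+rw$, then \eqref{extension} and \eqref{compare} give
\[
\beta^2=\langle g,I_hu\rangle\le\langle g,f\rangle+Ch\beta\le(\alpha+Ch)\beta.
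\]
Hence $|\alpha^2-\beta^2|\le Ch$. The claim follows because $B_h-I_hB_0I_h^*$ is self-adjoint.
\end{proof}

\subsection{Nonzero Poisson ratio}

For a Poisson ratio $\sigma\in(-1,1)$, a case left aside in \cite{FP}, the density $|D^2f|^2$ is replaced by
\[
(1-\sigma)|D^2f|^2+\sigma(\Delta f)^2=(1-\sigma^2)f_{\tau\tau}^2+2(1-\sigma)f_{\tau n}^2+(f_{nn}+\sigma f_{\tau\tau})^2.
\]
For each $j$, the $j$-th eigenvalue then converges, with an error of order $h$, to the $j$-th eigenvalue of the periodic system
\[
(1-\sigma^2)a''-2(1-\sigma)(\kappa b)'=\eta u,\qquad 2b'+(1+\sigma)\kappa a=0.
\]
The factor $1-\sigma^2$ is the one found for the rectangle in \cite{AFL}.

To see this, put $\|z\|_X^2=(1-\sigma^2)\|a\|^2+2(1-\sigma)\|b\|^2+\|u\|^2$, and replace $\|U_{rr}\|_h^2$ by $\|U_{rr}+\sigma(U_{ss}-\kappa U_r)\|_h^2$ in the definition of $N_h$. The new norms are equivalent to the old ones, uniformly in $h$, so Subsection \ref{eig} and Steps 1 and 3 carry over with constants depending on $\sigma$. In Step 2 take
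\[
U=u+rw-\tfrac{\sigma}{2}\,r^2a.
\]
Then $z_U(0)=z$, and $U_{rr}+\sigma(U_{ss}-\kappa U_r)$ vanishes at $r=0$. Since ${\rm span}\{z_1,\dots,z_j\}$ is a finite-dimensional space of smooth pairs, \eqref{extension} holds on it with a constant depending also on $j$ and $\sigma$. The rest of Step 2 is unchanged.

\end{document}
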